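\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\im}{im}
\newcommand{\te}{\otimes}

\begin{document}

\title[Resolutions of regular algebras of dimension five]
{Finiteness of resolution types for two-generated Artin-Schelter regular
algebras of dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Artin-Schelter regular algebras of dimension five, generated by
two elements of degree one, have only finitely many resolution types and
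Hilbert series. The algebras are not assumed to be domains or noetherian, and no
lower bound on their growth is imposed. The Gorenstein parameter is always less
than $900$. If there is a cubic relation it is at most $12$, which is sharp,
and the classification of Fl{\o}ystad and Vatne then holds without their
assumption that the algebra is a domain.
\end{abstract}

\maketitle

\section*{Introduction}

The classification of Artin-Schelter (AS) regular algebras of a given dimension
begins with finding the possible graded Betti numbers of the residue field.
For algebras generated in degree one, Artin and Schelter \cite{AS} showed that
there are two possibilities in dimension three. In higher dimensions such
results have rested on ring-theoretic properties which are conjectured, but not
known, to follow from the definition. The three resolution types of Lu,
Palmieri, Wu and Zhang \cite{LPWZ} in dimension four, for instance, are
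obtained for domains.

Let $A$ be AS-regular of dimension five with two generators of degree one.
The minimal resolution of the residue field has the form
\begin{multline}\label{res}
A \leftarrow A(-1)^2 \leftarrow \bigoplus_{i=1}^n A(-a_i)
\leftarrow \bigoplus_{i=1}^n A(a_i-l)\\
\leftarrow A(-l+1)^2 \leftarrow A(-l),
\end{multline}
with $a_1\le\dots\le a_n$. We call $(a_1,\dots,a_n)$ the \emph{type} of $A$.
Fl{\o}ystad and Vatne \cite[Theorem 5.6]{FV} proved that if $A$ is a domain and
$\GK A\ge4$, then the type is one of
\begin{equation}\label{list}
(3,5,5),\quad (3,4,7),\quad (4,4,4),\quad (4,4,4,5),\quad (4,4,4,5,5).
\end{equation}
These give three Hilbert series, all of which occur. The largest value of $l$
is $12$, attained by their algebra of type $(3,4,7)$.

Later work has added hypotheses in order to obtain finer information. Wang and
Wu \cite{WW} classified type $(4,4,4)$ under a genericity condition. Zhou and
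Lu \cite{ZL} classified the bigraded domains with $\GK A\ge4$, and Elle
\cite{Elle} treated iterated Ore extensions. Zhou and Lu \cite{ZL2} also
bounded $l$ when the leading words of a Gr\"obner basis are Lyndon words.
Kabbaj has results which do not require a domain: a bound on the growth when
the degrees in consecutive steps of the resolution do not interlace \cite{K1},
and a determination of the Hilbert series in the $N$-Koszul case, $N>2$
\cite{K2}. Neither condition holds for type $(3,4,7)$. This leaves the
following question.

\begin{itemize}
\item If nothing is assumed beyond the definition, is the number of possible
resolutions \eqref{res} even finite?
\end{itemize}

The usual conditions on the Hilbert series do not settle this. For every
$N\ge5$ the polynomial $(1-t)^2(1-t^2)(1-t^3)(1-t^N)$ has the symmetry required
by \eqref{res}, and its inverse has positive coefficients of polynomial growth.

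\medskip
Our first main result is that the answer is yes: one always has $l<900$ and
$n\le l-4$. Our second is that if $A$ has a cubic relation then $l\le12$, and
if moreover $\GK A\ge4$ then the type is $(3,5,5)$ or $(3,4,7)$. As a
consequence, if $A$ has the Hilbert series of a weighted polynomial ring in
five variables, then this series is one of the three found in \cite{FV}.
The precise statement is Theorem \ref{main}. We do not prove that \eqref{list}
is complete without hypotheses. The theorem confines any further type to an
explicit finite range.

As in \cite{FV}, we cut the resolution at some degree and compare Hilbert
series near $t=1$. There the domain hypothesis is used to find a free submodule
in the image of the second differential. Here we cut the \emph{bimodule}
resolution and tensor it with an auxiliary module $M$. The resulting complex is
not minimal, and its scalar entries give free submodules whether or not $A$ has
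zero divisors. For $M$ we use the truncated point modules of Artin, Tate and
Van den Bergh \cite{ATV}.

\medskip
Section 1 collects standard facts. Section 2 proves the inequality for a cut
resolution and isolates the one obstacle to a classification, which we call a
break. Section 3 shows that an algebra with a cubic relation has no break.
Section 4 lists the resolutions without a break, and Section 5 bounds those
which have one.

\section{Preliminaries}

We fix notation for the resolution, record what is automatic about the growth,
and recall truncated point modules.

\begin{definition}
A connected graded algebra $A$ over a field $k$ is \emph{AS-regular of
dimension $d$} if it has global dimension $d$ and finite Gelfand-Kirillov
dimension, and $\Ext^i_A(k,A)$ is zero for $i\ne d$ and is $k(l)$ for $i=d$.
The integer $l$ is the \emph{Gorenstein parameter}.
\end{definition}

Throughout, $A=T/I$ is AS-regular of dimension five, where
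$T=k\langle x,y\rangle$, $V=T_1$ and $I\subseteq T_{\ge2}$. Extending the field
or passing to the opposite algebra preserves regularity and the Betti numbers.
So we may take $k$ algebraically closed. We write $h_M$ for the Hilbert series
of $M$, and $a=a_1$.

\subsection{Resolutions}
By \cite[Proposition 3.1 and Corollary 2.2]{SZ}, the minimal resolutions of $k$
as a right and as a left module have the form \eqref{res}, and each is the dual
of the other, shifted by $-l$. Moreover $h_A=1/p$, where
\[ p(t)=1-2t+\sum_i t^{a_i}-\sum_i t^{l-a_i}+2t^{l-1}-t^l . \]
The roots of $p$ are roots of unity, and $\GK A$ is the order of vanishing of
$p$ at $1$.

Let $P_\bullet$ be the minimal resolution of $A$ as a bimodule, so
$P_i=A\te\Tor_i^A(k,k)\te A$. Tensoring it with $k$ on one side gives the
one-sided resolutions. We identify $\Tor_2^A(k,k)$ with a graded space
$R\subseteq I$ of minimal relations. Then $d_2$ is the restriction to $R$ of
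\[ v_1\cdots v_d\longmapsto
   \sum_j v_1\cdots v_{j-1}\te v_j\te v_{j+1}\cdots v_d , \]
and the cokernel of $d_3$ is $I/I^2$. Put $S=\Tor_3^A(k,k)$. It has a basis in
the degrees $l-a_i$, and by minimality these all exceed $a$.

We also use the formula, see \cite{Go},
\begin{equation}\label{tor}
\Tor_{2j}^A(k,k)=\frac{I^j\cap T_+I^{j-1}T_+}{T_+I^j+I^jT_+}.
\end{equation}

\subsection{Growth}

\begin{lemma}\label{growth}
We have $0<p(t)\le(1-t)^2$ for $0<t<1$. The dimension $\GK A$ is odd and at
least $3$, and $a\ge3$. If $I$ contains the cube of a nonzero linear form,
then $l=7$.
\end{lemma}

\begin{proof}
The numbers $\dim A_j$, $j>-l$, satisfy a linear recurrence whose first and
last coefficients are $\pm1$. If they were bounded they would therefore be
periodic. Since $A_{-1}=0$, the algebra would then be finite dimensional,
contradicting $p\,h_A=1$. By Bergman's gap lemma \cite[Lemma 2.4]{KL}, an
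algebra generated in degree one with $\dim A_j\le j$ for some $j\ge 1$ has
bounded Hilbert function. Hence $\dim A_j\ge j+1$ for all $j$, which gives the
inequality. As $t^lp(1/t)=-p(t)$, the order of $p$ at $1$ is odd, and so it is
at least $3$. (Compare \cite[Theorem 2.4]{K1} and \cite[Lemma 3.1]{K2}.)

If $I$ contains a quadric $g$ which is not a square, then $T/(g)$ has Hilbert
series $(1-t)^{-2}$ and $\GK A\le2$. If $x^2\in I$, then $x^6$ is a nonzero
element of $\Tor_6$ by \eqref{tor}. So $a\ge3$. Finally, if $x^3\in I$, then
$x^6$ is a nonzero element of $\Tor_4$, and so $l-1=6$.
\end{proof}

\subsection{Truncated point modules}
A \emph{point} is a nonzero linear functional on $V$, possibly with values in
an extension field of $k$. In that case we extend scalars. An element
$f\in T_d$ is a multilinear form $f(p_1,\dots,p_d)$ in $d$ points. Leaving out
one argument gives an element of $V$, written for instance
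$f(p_1,\dots,p_{d-1},\cdot)$.

Given points $p_1,\dots,p_{e-1}$, let $M(p_1,\dots,p_{e-1})$ be the right
$T$-module with basis $u_0,\dots,u_{e-1}$, where $\deg u_j=j$,
$u_{j-1}v=p_j(v)u_j$ for $v\in V$, and $u_{e-1}V=0$. We also allow infinite
sequences. An element $f\in T_d$ annihilates this module if and only if it
vanishes on every block of $d$ consecutive points.

\section{Cutting the resolution}

In this section we prove the inequality on which the paper depends.
Fix $m$ with $a\le m\le l-3$. Put $m'=l-2-m$ and
\[ F_m(t)=h_{R_{\le m}}(t)-h_{S_{\le m+1}}(t)+2t^{l-1}-t^l . \]
For $f\in T_+$ write $f=f_xx+f_yy=xf^x+yf^y$. Let $r_1,\dots,r_n$ be a basis of
$R$ with $\deg r_i=a_i$. For a graded right $T$-module $M$, let $\rho_M$ and
$\sigma_M$ be the Hilbert series of the images of the maps
\begin{align*}
M\te R_{\le m}&\to M\te V, & u\te f&\mapsto uf_x\te x+uf_y\te y,\\
M(-l+1)^2&\to\bigoplus_{a_i\le m'}M(a_i-l), &
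(u,u')&\mapsto(ur_i^x+u'r_i^y)_i,
\end{align*}
respectively.

\begin{proposition}\label{key}
Let $B=T/(R_{\le m})$, and let $M$ be a nonnegatively graded right $B$-module
with bounded Hilbert function. Let $0<t<1$.

a. We have $\rho_M(t)\le h_M(t)F_m(t)$.

b. If $M$ is an $A$-module, then $\rho_M(t)+\sigma_M(t)\le h_M(t)F_m(t)$.
\end{proposition}

\begin{proof}
All series below converge at $t$. If $\phi$ is a map of graded free right
$A$-modules which are bounded below and locally finite, then
\begin{equation}\label{free}
h_{\im\phi}\ge h_{\im(\phi\te_Ak)}\cdot h_A .
\end{equation}
Indeed, a homogeneous basis of $\im(\phi\te_Ak)$ lifts to elements of $\im\phi$
which are part of a basis of the target.

By minimality $d_3$ maps $S_{\le m+1}$ into $A\te R_{\le m}\te A$. The
identities $d_2d_3(s)=0$ for $s\in S_{\le m+1}$ involve only
$A_{\le m}=B_{\le m}$. Hence the formulas for $d_3$ and $d_2$ define a complex
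of free right $A$-modules
\[ M\te S_{\le m+1}\te A\xrightarrow{\ \delta_3\ }M\te R_{\le m}\te A
   \xrightarrow{\ \delta_2\ }M\te V\te A . \]
The map $\delta_2\te_Ak$ is the one defining $\rho_M$. So \eqref{free} gives
\begin{equation}\label{mid}
\rho_Mh_A\le h_{\im\delta_2}\le
h_M\,(h_{R_{\le m}}-h_{S_{\le m+1}})\,h_A+h_{\ker\delta_3}.
\end{equation}

a. Filter the complex by the submodules $M_{\ge j}$. The filtration is finite
in each degree. The associated graded map of $\delta_3$ is the identity of $M$
tensored with a restriction of the third differential in \eqref{res}. The
kernel of that differential has Hilbert series $(2t^{l-1}-t^l)h_A$. Therefore
$h_{\ker\delta_3}\le(2t^{l-1}-t^l)h_Mh_A$. Insert this in \eqref{mid} and
divide by $h_A(t)$.

b. Now $M\te_AP_\bullet$ is a free resolution of $M$. Let $D$ be its fourth
differential, so that $h_{\im D}=(2t^{l-1}-t^l)h_Mh_A$. Let $\pi$ be the
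projection of $M\te S\te A$ onto $M\te(S/S_{\le m+1})\te A$. Then
$\ker\delta_3=\im D\cap\ker\pi$, and so
\[ h_{\ker\delta_3}=(2t^{l-1}-t^l)h_Mh_A-h_{\im\pi D}. \]
The map $\pi D\te_Ak$ arises by applying $M\te_A-$ to the fourth differential
of the left resolution of $k$, taken modulo the generators of degree $\le m+1$.
This differential is dual to the second differential of the right resolution,
whose columns are $(r_i^x,r_i^y)^T$. Since $l-a_i>m+1$ means $a_i\le m'$, the
map $\pi D\te_Ak$ is isomorphic to the one defining $\sigma_M$. Thus
$h_{\im\pi D}\ge\sigma_Mh_A$ by \eqref{free}, and we conclude by \eqref{mid}.
\end{proof}

As a first application take $0\ne f\in R_a$, and choose points such that
$f(p_1,\dots,p_{a-1},\cdot)\ne0$. The $A$-module $M=M(p_1,\dots,p_{a-1})$ has
$\rho_M\ge t^a$. Hence
\begin{equation}\label{first}
t^a\le aF_m(t)\qquad(0<t\le1).
\end{equation}

Define integers
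\[ w_i=\dim R_{\le i}-\dim S_{\le i},\qquad
   \kappa_i=\dim R_{\le i}-\dim S_{\le i+1}. \]
The symmetry of \eqref{res} gives $w_i=w_{l-1-i}$ and
$\kappa_i=\kappa_{l-2-i}$. We have $w_a\ge1$, and $w_i=0$ unless
$a\le i\le l-1-a$. Also
\begin{equation}\label{kappa}
\kappa_i=w_i-\dim S_{i+1}=w_{i+1}-\dim R_{i+1}.
\end{equation}
With $w(t)=\sum w_it^i$ we have $h_R-h_S=(1-t)w$. The equation $p'(1)=0$ then
reads $w(1)=l-4$.

\begin{corollary}\label{weak}
We have $w_i\ge\kappa_i\ge0$ for $a\le i\le l-1-a$, and $n\le l-4$.
\end{corollary}

\begin{proof}
The integer $F_i(1)=\kappa_i+1$ is positive by \eqref{first}. So
$\dim S_{i+1}\le w_i$ by \eqref{kappa}, and we sum over $i$.
\end{proof}

\begin{definition}
A \emph{break} is an integer $m$ with $a\le m\le l-2-a$ and $\kappa_m=0$.
\end{definition}

If $m$ is a break then so is $m'$. Suppose that $m$ is the smallest break, and
put $W=w_a+\dots+w_m$. Then $m\le m'$, so $l\ge2m+2$. The symmetry of $w$ gives
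$2W\le l-4$. Since $\kappa_m=0$,
\begin{equation}\label{Fbreak}
F_m(t)=(1-t)\sum_{i=a}^m w_it^i+2t^{l-1}-t^l .
\end{equation}
In particular
\begin{equation}\label{slope}
F_m(1)=1,\qquad F_m'(1)=l-2-W\ge l/2 .
\end{equation}

\begin{remark}\label{domain}
A domain has no break, over any field. For if $M=k$, then $\im\delta_2$
contains a copy of $A(-a)$, and the proof of Proposition \ref{key} gives
$t^a\le F_m(t)$. At the smallest break the two sides agree at $t=1$, so
$a\ge F_m'(1)\ge l/2$, which is false. This is in essence
\cite[Theorem 5.2]{FV} and its proof.
\end{remark}

\section{Algebras with a cubic relation}

In this section $a=3$. We first show that there is no break, and then rule out
an infinite family of types which the numerical conditions allow.

Call a sequence of points $p_0,p_1,\dots$ an \emph{orbit} for $f\in T_3$ if
\begin{itemize}
\item[(i)] $f(p_j,p_{j+1},p_{j+2})=0$ and $f(p_j,p_{j+1},\cdot)\ne0$ for all $j$;
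\item[(ii)] a homogeneous element of $T$ which vanishes on one block of
consecutive points vanishes on all of them.
\end{itemize}

\begin{lemma}\label{orbit}
Let $0\ne f\in T_3$ not be of the form $uvu$ with $u,v\in V$. Then $f$ or its
reverse has an orbit.
\end{lemma}

\begin{proof}
View $f$ as a form on $(\mathbf P^1)^3$. Its irreducible factors are
multilinear in disjoint sets of the three arguments. Up to reversal there are
three cases.

1. Some factor $\phi$ involves both the first and the third argument. The
surface $\phi=0$ is then birational to $(\mathbf P^1)^2$ both by forgetting the
third point and by forgetting the first. If $(p_0,p_1,p_2)$ is its generic
point, its function field therefore has a $k$-automorphism $\tau$ with
$\tau p_0=p_1$ and $\tau p_1=p_2$. Put $p_j=\tau^jp_0$. Then (ii) is clear, and
(i) holds because each pair $(p_j,p_{j+1})$ is generic in $(\mathbf P^1)^2$.

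2. We have $f=v\phi$ with $v\in V$ and $\phi\in T_2$ of rank two. Then
$\phi=0$ is the graph of an automorphism $\tau$ of $\mathbf P^1$. Take $p_0$
generic and $p_j=\tau^jp_0$.

3. We have $f=v_1v_2v_3$, where $v_1$ and $v_3$ are not proportional. After a
reversal we may assume that $v_2$ and $v_3$ are not proportional either. Take
the constant sequence at the zero of $v_3$.
\end{proof}

\begin{theorem}\label{cubic}
If $a=3$ there is no break.
\end{theorem}

\begin{proof}
Let $m$ be the smallest break, so $l\ge2m+2\ge8$. We first show that no
$f\in R_3$ has an orbit $(p_j)$.

Suppose that all of $R_{\le m}$ vanishes on the orbit. Then
$M=M(p_1,p_2,\dots)$ is a $B$-module with $h_M=1/(1-t)$, and
$\rho_M\ge t^3/(1-t)$ by (i). Proposition \ref{key}.a gives $t^3\le F_m(t)$.
The two sides agree at $t=1$, so $3\ge F_m'(1)\ge l/2$ by \eqref{slope}.
This is false.

So let $g\in R$ be of least degree $e$ among the relations which do not vanish
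on the orbit. Then $3\le e\le m\le m'$, and $M=M(p_1,\dots,p_{e-1})$ is an
$A$-module. The relation $f$ contributes $t^3+\dots+t^e$ to $\rho_M$. In degree
$e$ the image contains the two elements
\[ u_{e-1}\te f(p_{e-2},p_{e-1},\cdot),\qquad
   u_{e-1}\te g(p_1,\dots,p_{e-1},\cdot). \]
They are independent, since the first is nonzero and killed by $p_e$, while the
second is not killed by $p_e$. Furthermore $g(p_0,\dots,p_{e-1})\ne0$ by (ii).
So $u_0g^x$ or $u_0g^y$ is nonzero, and $\sigma_M\ge t^{l-1}$. Proposition
\ref{key}.b gives
\[ (t^3+\dots+t^e)+t^e+t^{l-1}\le(1+t+\dots+t^{e-1})F_m(t). \]
Both sides equal $e$ at $t=1$. Comparing derivatives there, we get
\[ \binom e2+2e+l-4\ge\binom e2+\frac{el}2 . \]
This says that $(e-2)(l-4)\le0$, which is false.

The same argument applies to the opposite algebra. By Lemma \ref{orbit}, every
cubic relation therefore has the form $uvu$. None is a cube, by Lemma
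\ref{growth}. If $uvu$ and $u'v'u'$ were independent relations, their sum would
again be a product of linear forms. This forces $u$ and $u'$ to be proportional,
and then $u^3\in R$. So we may assume that $R_3$ is spanned by $xyx$.

The word $xyxyxyx$ lies in $I^2\cap T_+IT_+$. The degree seven part of
$T_+I^2+I^2T_+$ is spanned by words containing $xx$. By \eqref{tor} we get
$l-1=7$, and so $m=3$. But $S_4=R_3V\cap VR_3=0$, so $\kappa_3=1$ and $3$ is
not a break.
\end{proof}

\begin{proposition}\label{D}
The type $(3,3,c)$ with $c\ge5$ and $l=c+4$ does not occur.
\end{proposition}

\begin{proof}
Let $X$ be the subcomplex
\[ A\leftarrow A(-1)^2\leftarrow A(-3)^2\leftarrow A(-4) \]
of the right resolution, and let $Y$ be the quotient. Then $Y$ is
\[ A(-c)\leftarrow A(-c-1)^2\leftarrow A(-c-3)^2\leftarrow A(-c-4), \]
in homological degrees $2,\dots,5$. It is dual to the subcomplex analogous to
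$X$ in the left resolution. The long exact sequence gives
\begin{equation}\label{les}
H_i(X)\cong H_{i+1}(Y)\qquad(i\ge1).
\end{equation}
Let $\omega$ span $S_4=R_3V\cap VR_3$. Each of the pairs $\omega_x,\omega_y$
and $\omega^x,\omega^y$ lies in $R_3$. We distinguish three cases.

\medskip
\noindent 1. \emph{Both pairs are bases of $R_3$.} Write
$\omega=(x\ y)\,N\,(x\ y)^T$. Both $X$ and $Y$ then have the differentials
$(x\ y)$, $N$ and $(x\ y)^T$. So \eqref{les} gives
$H_i(X)\cong H_{i-1}(X)(-c)$ for $i\ge1$. This is absurd, since $H_0(X)=k$ and
$H_4(X)=0$.

\medskip
\noindent 2. \emph{Exactly one pair is a basis.} By symmetry assume that
$\omega=fz$ with $f\in R_3$ and $z\in V$, and that $f^xz,f^yz$ is a basis. Then
$f$ itself ends in $z$, so $R_3=Vz^2$. Thus $A_+z^2=0$, which contradicts
$\Hom_A(k,A)=0$.

\medskip
\noindent 3. \emph{Neither pair is a basis.} Then $\omega=ugz$ with $u,z\in V$
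and $g\in T_2$, and $ug,gz\in R_3$. These two relations are independent, for
otherwise $z^3\in R$ and $l=7$. Put
\[ B=T/(ug,gz),\qquad C=T/(g),\qquad
   \sum_jb_jt^j=\frac1{(1-t)^2(1-t^2)} . \]
We shall prove that
\begin{equation}\label{upper}
\dim B_j\le b_j\qquad(j\le c+2),
\end{equation}
and then contradict this. Write $\sim$ for proportionality.

\medskip
a. \emph{If $g=g_1g_2$ with $g_i\in V$, then $g_1\not\sim g_2$,
$g_2\not\sim u$ and $g_1\not\sim z$.} Exactness of the right resolution in
degree five shows that any $h\in A_2$ with $gh=0$ lies in $zV$. If $g_2\sim u$
then $g\cdot g=0$, and if $g_1\sim g_2$ then $g\cdot g_1z=0$. In both cases it
follows that $g_1\sim z$. By symmetry $g_1\sim z$ implies $g_2\sim u$. So each
of the three proportionalities gives $g\sim zu$. But then $uzuz$ and $zuzu$ are
independent elements of $S_4$, which is impossible.

It follows that $h_C=(1-t)^{-2}$, and that right multiplication by $u$ and left
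multiplication by $z$ are injective on $C$. Indeed, $C$ is a domain if $g$ has
rank two, and otherwise one uses the basis $g_2^ig_1^j$. In particular $C/Cu$
is one-dimensional in each degree.

\medskip
b. \emph{Proof of \eqref{upper}.} Suppose first that $g\notin Vz$. Then no
point $p$ satisfies $f(\cdot,\cdot,p)=0$ for all $f\in R_3$. This says that the
differential of $Y$ is injective on the degree $c+3$ part of $Y_4$. So
$H_3(X)\cong H_4(Y)$ vanishes in degrees $\le c+3$. In other words, left
multiplication by $z$ is injective on $A_{\le c-1}$, and hence on
$B_{\le c-1}$.

Let $E\subseteq B$ be a graded lift of $C/Cu$, so that $B=E+Bu+BgB$. Since
$ug=0$, we get $BgB=EgB+(BgB)^2$. Thus $BgB=EgB$ by Nakayama's lemma. Since
$gz=0$, the module $gB$ is a quotient of $(B/zB)(-2)$. For $j\le c+2$ we obtain
\[ \dim B_j\le\dim C_j+\sum_{i\le j-2}\dim(B/zB)_i=j+1+\dim B_{j-2}. \]
As $b_j=j+1+b_{j-2}$, this proves \eqref{upper}.

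The case $g\notin uV$ is symmetric. In the remaining case $g\sim uz$. Then $B$
has the basis $z^i(uz)^ju^s$, and \eqref{upper} is an equality.

\medskip
c. \emph{The contradiction.} Here $h_A=(\sum b_jt^j)/(1+t^c)$, so
\[ \dim A_{c+1}=b_{c+1}-2,\qquad \dim A_{c+2}=b_{c+2}-4 . \]
Let $J$ be the kernel of $B\to A$. It is generated by the relation $r$ of
degree $c$, and $J^2$ vanishes in degrees $\le c+2$. The bimodule $J/J^2$ is
the quotient of $A\te r\te A$ by the subbimodule generated by the image
$\Lambda\subseteq(V\te r)\oplus(r\te V)$ of $S_{c+1}$.

The projection of $\Lambda$ to $r\te V$ is given by the map $Y_3\to Y_2$. By
duality it is spanned by $r\te u$. In the same way the other projection is
spanned by $z\te r$. If $\dim\Lambda=1$, then $\dim J_{c+1}=3$. If
$\dim\Lambda=2$, then $J/J^2\cong(A/Az)\te(A/uA)(-c)$, and
$\dim J_{c+2}=2+1+2=5$. Either case contradicts \eqref{upper}.
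\end{proof}

\section{Resolutions without a break}

When there is no break, the possible types can be read off from the polynomial
$p$. For $\GK A\ge4$ this is the numerical part of \cite[Theorem 5.6]{FV}. We
give a short argument which also covers $\GK A=3$.

\begin{proposition}\label{nobreak}
Suppose there is no break. Then either the type is in the list \eqref{list}, or
$a=3$, $n\le3$, $l\le11$ and $\GK A=3$.
\end{proposition}

\begin{proof}
Put $L=l-1$, so $L\ge2a$. By \eqref{kappa} we have $w_i\ge1$ for
$a\le i\le L-a$. Hence $Q=w-(t^a+\dots+t^{L-a})$ has nonnegative coefficients
$Q_i=Q_{L-i}$, and $Q(1)=2a-4$. Moreover $\dim S_{i+1}\le Q_i$ for
$a\le i<L-a$, while $\dim S_{l-a}=Q_{L-a}+1$. So
\[ n\le2a-3,\qquad h_R-h_S=t^a-t^{l-a}+(1-t)Q . \]
The polynomial
\[ q(t)=\frac{p(t)}{1-t}=1-\sum_{i=1}^{a-1}(t^i+t^{L-i})+t^L+Q(t) \]
is positive on $(0,1)$, and $q(1)=q'(1)=0$. Therefore
\begin{equation}\label{moment}
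\sum_iQ_i\,i(L-i)-2\sum_{i=1}^{a-1}i(L-i)=-q''(1)\le0,
\end{equation}
with strict inequality exactly when $\GK A=3$.

Suppose $a=3$. Then $Q=t^b+t^c$ with $3\le b\le c$ and $b+c=L$, and
\eqref{moment} becomes $(b-3)(c-3)\le4$. Equality means that $(b,c)$ is $(5,5)$
or $(4,7)$. Since $n\le3$, the type is then $(3,5,5)$ or $(3,4,7)$. If $b=3$
and $c\ge5$, the type is $(3,3,c)$, which is excluded by Proposition \ref{D}.
In the remaining cases $l=b+c+1\le11$ and $\GK A=3$.

Suppose $a\ge4$. The first sum in \eqref{moment} is at least $(2a-4)a(L-a)$.
This gives
\[ 3(a-3)L\le4a^2-9a-1 . \]
Since $L\ge2a$, we must have $a=4$ and $L\in\{8,9\}$. If $L=9$, then
$Q=2t^4+2t^5$. There are three quartic relations, all $a_i$ are less than
$l-a=6$, and $n\le5$. These are the last three types in \eqref{list}.

If $L=8$, then $Q=4t^4$ and
\[ q=(1-t)^2\,t^3\,(s^3+s^2-3s-4),\qquad s=t+t^{-1}. \]
The cubic has discriminant $-83$, and so it has a nonreal root. Then $p$ has a
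root off the unit circle, which is impossible.
\end{proof}

\section{A bound for the Gorenstein parameter}

It remains to treat resolutions with a break. We show that the first break
occurs early, and that this bounds $l$.

\begin{proposition}\label{bound}
If there is a break, then $4\le a\le6$ and $l<900$.
\end{proposition}

\begin{proof}
We have $a\ge4$ by Theorem \ref{cubic}. Write $p=1-2t+(1-t)G$, where
\[ G(t)=w(t)+\frac{2t^{l-1}-t^l}{1-t}. \]
By Corollary \ref{weak}, $G$ is a power series with nonnegative integer
coefficients, divisible by $t^a$. Lemma \ref{growth} gives
\[ \frac{2t-1}{1-t}<G(t)\le\frac{t^2}{1-t}\qquad(0<t<1). \]
Hence $(8/7)^a\le G(0.8)/G(0.7)<2.4$, and so $a\le6$.

Let $m$ be the smallest break. By \eqref{kappa} we have $w_i\ge1$ for
$a\le i\le m$. So $U=G-(t^a+\dots+t^m)$ also has nonnegative integer
coefficients and is divisible by $t^a$. It satisfies
\begin{equation}\label{U}
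t+\dots+t^{a-1}-1<U(t)\le t^2+\dots+t^{a-1}+\frac{t^{m+1}}{1-t}.
\end{equation}

\medskip
a. \emph{A bound for $m$.} Let $a=4$. Then $U(3/4)$ is a sum of powers of
$3/4$, each at most $81/256$. By \eqref{U} their total exceeds $188/256$. The
sum of their square roots is $U(\sqrt3/2)$. By concavity of the square root,
\[ U(\sqrt3/2)\ge\frac{9+9+\sqrt{26}}{16}>1.4436 . \]
The upper bound in \eqref{U} now gives $(\sqrt3/2)^{m+1}>0.0058$, so $m\le34$.

For $a=5$ and $a=6$ we use $U(0.85)\ge(0.85/0.7)^aU(0.7)$. By \eqref{U} the
right side exceeds $2.04$ and $3.01$ respectively. So $0.85^{m+1}$ exceeds
$0.027$ and $0.106$ respectively, which gives $m\le21$ and $m\le12$.

\medskip
b. \emph{A bound for $W=w_a+\dots+w_m$.} The coefficients of $U$ in degrees
$\le m$ add up to $W-(m-a+1)$. Hence
\[ W-(m-a+1)\le t^{-m}U(t)\le t^{-m}(t^2+\dots+t^{a-1})+\frac t{1-t}. \]
Taking $t=0.95$ gives the bounds for $W$ in the table below.

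\medskip
c. \emph{A bound for $l$.} Since $2t-t^2\le1$, \eqref{first} and \eqref{Fbreak}
give
\[ \frac1a\le(1-t)W+t^{l-2-a}. \]
Choose $1-t=3/(4aW)$. Then $t^{l-2-a}\ge1/(4a)$. As $t\le\exp(t-1)$, we get
\[ l\le a+2+\tfrac43\,aW\log(4a). \]
The resulting upper bounds are as follows.
\[
\begin{array}{|c|c|c|c|}
\hline a & m & W & l\\ \hline
4 & 34 & 60 & 893\\
5 & 21 & 43 & 865\\
6 & 12 & 32 & 821\\ \hline
\end{array}
\]
In every case $l<900$.
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{main}
Let $A$ be an AS-regular algebra of dimension five over any field, generated by
two elements of degree one, with resolution \eqref{res}. Then one of the
following holds.

1. The type is $(3,5,5)$, $(3,4,7)$, $(4,4,4)$, $(4,4,4,5)$ or $(4,4,4,5,5)$.
In this case $l\le12$ and $\GK A=5$.

2. We have $a_1=3$, $n\le3$, $l\le11$ and $\GK A=3$.

3. We have $4\le a_1\le6$, $l<900$ and $n\le l-4$, and $A$ is not a domain.

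\noindent In particular, these algebras have only finitely many resolution
types and Hilbert series.
\end{theorem}

\begin{proof}
If there is no break, apply Proposition \ref{nobreak}. If there is one, apply
Proposition \ref{bound}, Corollary \ref{weak} and Remark \ref{domain}.
Finiteness follows since all $a_i$ are less than $l$.
\end{proof}

\begin{corollary}
If $A$ has a relation of degree at most three, then $l\le12$. If in addition
$\GK A\ge4$, then the type is $(3,5,5)$ or $(3,4,7)$.
\end{corollary}

Both types occur by \cite{FV}, and the second has $l=12$. So the corollary is
sharp.

\begin{corollary}
Suppose that $h_A=\prod_{i=1}^5(1-t^{n_i})^{-1}$ with $n_1\le\dots\le n_5$.
Then $(n_1,\dots,n_5)$ is $(1,1,2,3,3)$, $(1,1,2,3,4)$ or $(1,1,2,3,5)$.
\end{corollary}

\begin{proof}
Here $\GK A=5$. If $a=3$, the previous corollary gives the last two sequences.
If $a\ge4$, then $p\equiv1-2t$ modulo $t^4$. This forces two of the $n_i$ to
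equal $1$, one to equal $2$, and two to equal $3$.
\end{proof}

We know of no algebra in case 2 or case 3 of Theorem \ref{main}, and the
constant $900$ has not been optimized. The proof of Theorem \ref{cubic} does
not carry over to $a\ge4$. One reason is that a quartic such as $x^2y^2$ admits
no analogue of an orbit.

\medskip
\noindent{\bf Question.} Can a break occur when $4\le a_1\le6$? If not, then
$l\le12$ always, and \cite[Theorem 5.6]{FV} holds in full without the
hypothesis that $A$ is a domain.

\end{document}
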